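\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\lr}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
\Large{\bf The exact range of diffusion phenomena for\\ damped wave equations with potentials via\\ a variant of maximum principle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\footnotesize {\bf Abstract.}
We determine when a solution of $\pa_t^2u+Su+a(x)\pa_tu=0$, $S=-\Delta+V$, with nonnegative initial velocity $g$ is asymptotically equivalent to the solution of the corresponding parabolic equation. This happens if and only if $\log\|e^{-tS}g\|_{L^2}=o(\sqrt t)$. The dimension, the domain and the potential are arbitrary, and the damping may vanish as long as a control condition holds. Two-sided decay estimates are obtained both inside and beyond this range. For $a\asymp\lr{x}^{-\alpha}$ with $0\le\alpha<1$ and $V\asymp\lr{x}^{-\beta}$, the diffusion phenomenon occurs exactly when $\beta>(2+4\alpha)/3$. The main tool is a maximum principle for Gaussian time averages of damped waves, valid in all dimensions.}
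\end{quote}

\tableofcontents

\section{Introduction}

For large times a damped wave is expected to follow the parabolic equation obtained by deleting the second time derivative. A potential can change the parabolic behavior drastically, and one would like to know whether the wave follows this change. Sobajima \cite{So} proved that it does on the real line, for constant damping and bounded continuous $V\ge0$ with $0<\int|x|V\,dx<\infty$. There the energy decay improves from $t^{-3/2}$ to $t^{-5/2}$. We answer the question for general potentials, dimensions and dampings. For nonnegative data the expectation is correct exactly when the Schr\"odinger semigroup decays more slowly than every $e^{-c\sqrt t}$.

Let $\Omega\subset\R^N$ be open. We compare the problems
\begin{gather}
\label{W}
\pa_t^2u+Su+a(x)\pa_tu=0,\qquad (u,\pa_tu)(0)=(0,g),\\
\label{P}
a(x)\pa_tv+Sv=0,\qquad v(0)=f,
\end{gather}
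where $0\le a\in L^\infty(\Omega)$ and $S=-\Delta+V$ carries the Dirichlet condition. Unless $V$ is mentioned explicitly, we use only that $S$ is nonnegative and selfadjoint and that $e^{-tS}$ preserves positivity. We write $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, and $\|\cdot\|_a$, $(\cdot,\cdot)_a$ for those of $L^2_a=L^2(\Omega,a\,dx)$. The data always satisfy
\[
g=af,\qquad 0\le f\in L^2_a,\qquad g\ne0
\]
(see Remark \ref{rem:data} for other data). The energy is $E(u;t)=\|\pa_tu(t)\|^2+\|S^{1/2}u(t)\|^2$.

The comparison of damped waves with heat flows goes back to Matsumura \cite{Ma}. Abstract estimates for $u-v$ were proved by Chill--Haraux \cite{CH} and Radu--Todorova--Yordanov \cite{RTY1} for constant damping, and in \cite{Ni,RTY2} for positive damping which does not commute with $S$. The commuting case with a spectrally modified parabolic datum is discussed in \cite{FGGR}. For $V=0$, decaying damping is treated by Sobajima--Wakasugi \cite{SW} and asymptotically periodic damping by Joly--Royer \cite{JR}. With both a potential and a variable damping, Ikehata and Li \cite{IL,LI} obtained $E(u;t)=O(t^{-2})$ in one dimension.

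Recently Kr\'ol--Latushkin--Tomilov \cite{KLT} stressed that a bound for $u-v$ identifies the profile only if it gives $\|u(t)-v(t)\|=o(\|v(t)\|)$. They proved this relation in a general framework, which allows degenerate damping, for orbits that decay more slowly than their polynomial remainder. A potential typically makes $v$ decay faster than such a remainder, and often faster than any power of $t$. We therefore need estimates relative to $v$ itself.

\begin{definition}
We call $a$ \emph{controlling}, with constant $b>0$, if $S+ba\ge b^2$ and
\begin{equation}\label{H}
2b\int_0^\infty\|\pa_tw(t)\|^2\,dt\le E(w;0)
\end{equation}
for every solution $w$ of the equation in \eqref{W} with data in $D(S^{1/2})\times L^2(\Omega)$.
\end{definition}

If $a\ge a_0>0$, the energy identity shows that $a$ is controlling with $b=a_0$. Dampings which vanish somewhere but satisfy the geometric control condition are covered by Lemma \ref{lem:gcc}. Our main result is the following criterion.

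\begin{theorem}\label{main1}
Let $a$ be controlling. Then the following are equivalent as $t\to\infty$:
\begin{itemize}
\item[\bf (a)] $\|u(t)-v(t)\|=o(\|v(t)\|)$;
\item[\bf (b)] $\log\|e^{-tS}g\|=o(\sqrt t)$.
\end{itemize}
If they hold and $\|v(t)\|_a\to0$, then $\int_t^\infty E(u;s)\,ds\sim\frac12\|v(t)\|_a^2$. If {\bf (b)} fails but $\log\|e^{-tS}g\|=o(t)$, then $\liminf_{t\to\infty}\|u(t)\|_a/\|v(t)\|_a<1$.
\end{theorem}

\begin{remark}
Condition {\bf (b)} does not involve the damping. Let $\Omega=\R^N$, $0\le V\in L^\infty$, and let $g$ have compact support. By Lemma \ref{lem:rate}, {\bf (b)} holds if $V=o(|x|^{-2/3})$ and fails if $V\ge c|x|^{-2/3}$ for large $|x|$.

For $a\equiv1$ the scale $\sqrt t$ can be seen from the spectral theorem: a small spectral value $\lambda$ of $S$ evolves by $e^{-t(\lambda+\lambda^2+\cdots)}$ instead of $e^{-t\lambda}$. For variable $a$ the two problems have no common spectral representation.
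\end{remark}

The second result is quantitative, and reaches beyond the range of {\bf (b)}. Put
\[
I=\|f\|_a+b^{-1/2}\|g\|,\qquad \Lambda(t)=1+\log\frac{I}{\|v(t)\|_a},\qquad \rho(t)=\frac{\Lambda(t)^2}{bt}.
\]

\begin{theorem}\label{main2}
There are absolute constants $c,C>0$ with the following properties. Let $a$ be controlling with constant $b$.
\begin{itemize}
\item[\bf (i)] If $\Lambda(t)\le c\,bt$, then
\[
e^{-C(1+\rho(t))}\le\frac{\|u(t)\|_a^2+b^{-1}E(u;t)}{\|v(t)\|_a^2}\le e^{C(1+\rho(t))}.
\]
\item[\bf (ii)] If $\rho(t)\le c$, then $\|u(t)-v(t)\|_a+(b^{-1}E(u;t))^{1/2}\le C\rho(t)^{1/5}\|v(t)\|_a$.
\end{itemize}
\end{theorem}

\begin{remark}
If $v$ tends to zero subexponentially, then $1+\rho=o(\Lambda)$. Thus {\bf (i)} gives the exact leading term in the exponent of the decay, even when {\bf (a)} fails. We do not claim that the power $1/5$ is optimal.
\end{remark}

\begin{remark}
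Proposition \ref{prop:local} gives a corresponding law for the energy $E_R$ in a large ball: $E_R(u;t)\asymp\|v(t/2)\|_a^4$. For example, let $a\ge a_0>0$ and $0\le V\in C_0^\infty(\R^N)$, $V\ne0$, and let $g$ have compact support. By Murata \cite{Mu}, $(e^{-tS}g,g)\asymp t^{-3/2}$ if $N=1$ and $(e^{-tS}g,g)\asymp t^{-1}(\log t)^{-2}$ if $N=2$. With Lemma \ref{lem:change} and the monotonicity of $E$, we get
\begin{align*}
E(u;t)&\asymp t^{-5/2},& E_R(u;t)&\asymp t^{-3}&&(N=1),\\
E(u;t)&\asymp t^{-2}(\log t)^{-2},& E_R(u;t)&\asymp t^{-2}(\log t)^{-4}&&(N=2).
\end{align*}
\end{remark}

Because the constants in Theorem \ref{main2} are absolute, we can also treat dampings which decay at infinity. Consider the setting
\begin{equation}\label{D}
\Omega=\R^N,\quad a\asymp\lr{x}^{-\alpha}\ (0\le\alpha<1),\quad 0\le V\in L^\infty,\quad \operatorname{supp}g\ \text{compact}.
\end{equation}

\begin{theorem}\label{main3}
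Assume \eqref{D} and put $\beta_*=(2+4\alpha)/3$.
\begin{itemize}
\item[\bf (i)] If $V=o(|x|^{-\beta_*})$ as $|x|\to\infty$, then $\|u(t)-v(t)\|_a=o(\|v(t)\|_a)$.
\item[\bf (ii)] If $V\asymp\lr{x}^{-\beta}$ with $0\le\beta\le\beta_*$, then this relation is false.
\item[\bf (iii)] If $V\asymp\lr{x}^{-\beta}$ with $2\alpha<\beta<2$, then
\[
-\log E(u;t)\sim-\log\|v(t)\|_a^2\asymp t^{\gamma},\qquad \gamma=\gamma(\beta)=\frac{2-\beta}{2+\beta-2\alpha}.
\]
\end{itemize}
\end{theorem}

All these results rest on a maximum principle. Damped waves do not preserve positivity in general. Mawhin--Ortega--Robles-P\'erez \cite{MOR} proved a maximum principle for constant coefficients up to dimension three and showed that it fails in dimension four. The positivity theorem in \cite{ISTW} for the exterior of a disc requires radial symmetry. We show that positivity is restored by averaging over a time window of length about $\sqrt t$. Extend all functions of time by zero to $t<0$, let $*$ be convolution in time, and put $G_\sigma(t)=(4\pi\sigma)^{-1/2}e^{-t^2/4\sigma}$.

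\begin{theorem}\label{main4}
Let $a\ge a_0>0$ and $t>0$. If $\sigma\ge t/a_0$, then
\[
(G_\sigma*u)(t)\ge0\quad\text{a.e.\ in }\Omega,
\]
and $(G_\sigma*u)(t)$ does not increase when $V$ is increased. If $\sigma\ge\max\{4t/a_0,32/a_0^2\}$, then also $(G_\sigma*u)(t)\le\sqrt2\,(G_\sigma*v)(t)$.
\end{theorem}

The idea is that $w=G_\sigma*u$ satisfies $\pa_\sigma w=\pa_t^2w$, and therefore
\[
\pa_\sigma w+a(x)\pa_tw+Sw=G_\sigma(t)g.
\]
As an evolution in $\sigma$, this equation preserves positivity. Its transport term carries the unknown initial value $w|_{\sigma=0}=u$ out of the region $t<a_0\sigma$. This leads to a representation of $G_\sigma*u$ and $G_\sigma*v$ by one positive measure, with two explicit kernels. Comparing the kernels gives both directions of Theorem \ref{main1}, and energy inequalities remove the average.

Passing from undamped waves to heat flows by a Gaussian integral is classical (see Kannai \cite{Ka}). A related representation of undamped waves by Brownian motion is due to Chatterjee \cite{Cha}. The new point here is to keep both variables $t$ and $\sigma$ and to read the damping as a drift in $t$.

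We write $A\asymp B$ if $A/B$ lies between two positive constants, and $A\sim B$ if $A/B\to1$. Section \ref{sec:pre} contains the energy inequalities, and Section \ref{sec:max} the maximum principle. Section \ref{sec:heat} deals with the parabolic problem. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{sec:target}, and Theorem \ref{main3} in Section \ref{sec:decaying}.

\section{Preliminaries}\label{sec:pre}

Let $a$ be controlling. We first give a meaning to \eqref{P}. For $\zeta>0$ the maps $\varphi\mapsto(S+\zeta a)^{-1}(a\varphi)$ are positive definite selfadjoint operators in $L^2_a$, of norm at most $1/\zeta$, and they satisfy the resolvent identity. Hence they equal $(\zeta+L)^{-1}$ for a nonnegative selfadjoint operator $L$ in $L^2_a$. We put $v(t)=e^{-tL}f$. Each $y\in D(L)$ is extended to the set $\{a=0\}$ by $y=(S+a)^{-1}a(1+L)y$, so that $Sy=aLy$.

By the spectral theorem, $\Lambda$ is nondecreasing and concave, with $\Lambda\ge1$ and $\Lambda'=\|S^{1/2}v\|^2/\|v\|_a^2$. For a given $t>0$ we shall always write
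\[
\lambda=\Lambda(t)/t,\qquad T=2t,\qquad k(s)=(v(s),f)_a=\|v(s/2)\|_a^2 .
\]
The substitution $(t,S,a,g)\mapsto(bt,b^{-2}S,b^{-1}a,b^{-1}g)$, followed by multiplication of the data by a constant, reduces our statements to the \emph{normalized case} $b=I=1$. There $\|g\|\le1$ and $k\le1$, and concavity gives
\begin{equation}\label{conc}
\max\{t^{-1},\Lambda'(t)\}\le\lambda\le\rho(t),\qquad k(T)\ge e^{-\lambda T},\qquad
\Big|\log\frac{k(s)}{k(T)}\Big|\le\lambda|s-T|\quad(s\ge0).
\end{equation}

\begin{lemma}\label{lem:energy}
In the normalized case put
\[
Q=\|u\|_a^2+2(u,\pa_tu),\qquad M(t)=Q(t)+3E(u;t)+4\int_t^\infty\|\pa_su\|^2ds.
\]
Then $E'=-2\|\pa_tu\|_a^2$, $Q'=4\|\pa_tu\|^2-2E$, and
\begin{equation}\label{M}
\|u\|^2\le\|u\|_a^2+E\le2M\le14(\|u\|_a^2+E),\qquad M'\le-2E,\qquad M'+\tfrac14M\le\|u\|_a^2 .
\end{equation}
Moreover, if $w$ solves the equation in \eqref{W} with data $(0,h)$, then
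\begin{align}
\label{sym1}
(u(s),h)&=\big[(u,w)_a+(\pa_tu,w)+(u,\pa_tw)\big](s/2),\\
\label{sym2}
(\pa_tu(s),h)&=\big[(\pa_tu,\pa_tw)-(S^{1/2}u,S^{1/2}w)\big](s/2).
\end{align}
In particular $(u(s),g)=Q(s/2)$.
\end{lemma}

\begin{proof}
The formulas for $E'$ and $Q'$ follow from the equation, and give $M'\le-2E$. Since $S+a\ge1$, we have $\|u\|^2\le\|u\|_a^2+\|S^{1/2}u\|^2$, and so $2|(u,\pa_tu)|\le\frac12\|u\|_a^2+2E$. Together with \eqref{H} this yields $\frac12\|u\|_a^2+E\le M\le\frac32\|u\|_a^2+7E$, which proves \eqref{M}.

Evaluate the brackets in \eqref{sym1} and \eqref{sym2} with $u$ at time $s-r$ and $w$ at time $r$. Their derivatives in $r$ vanish for strong solutions, so by density they are constant. Now compare $r=0$ with $r=s/2$.
\end{proof}

\begin{lemma}\label{lem:gcc}
Let $\Omega=\R^N$, $V\in L^\infty$ and $S\ge0$. Suppose that $a$ is uniformly continuous and that its averages over all segments of some fixed length have a positive lower bound. Then $a$ is controlling.
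\end{lemma}

\begin{proof}
We use two known results. By Burq--Joly \cite{BJ}, under these assumptions on $a$ the equation $\pa_t^2w-\Delta w+w+a\pa_tw=0$ is exponentially stable in $H^1\times L^2$. By Naki\'c--T\"aufer--Tautenhahn--Veseli\'c \cite{NTTV}, if a set $U$ contains a ball of fixed radius in each cube of a lattice, then $\|w\|\le C_\mu\|w\|_{L^2(U)}$ on the range of $1_{(-\infty,\mu]}(S)$, for each $\mu$.

Our $a$ has a positive lower bound on such a set $U$. Hence
\[
\|w\|\le C_\mu\big(\|aw\|+\|1_{(\mu,\infty)}(S)w\|\big),\qquad w\in L^2 .
\]
This gives $S+a\ge c>0$, and therefore $S+ba\ge b^2$ for small $b$. For $\xi$ in a bounded subset of $\R$ it also gives
\begin{equation}\label{hautus}
\|w\|\le C\lr{\xi}^{-1}\|(S-\xi^2)w\|+C\|aw\|,\qquad w\in D(S).
\end{equation}
For large $|\xi|$, \eqref{hautus} follows from the uniform resolvent bound for the stable equation at the frequency $\lr{\xi}$, since the term $\lr{\xi}^{-1}\|Vw\|$ can be absorbed.

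Let $w$ be a solution of the equation in \eqref{W} which is smooth in time. Take $\chi\in C_0^\infty((0,n+1))$ equal to $1$ on $[1,n]$ and bounded in $C^2$ independently of $n$. Then
\[
(\pa_t^2+S)(\chi\pa_tw)=\pa_t\big((2\chi'-\chi a)\pa_tw\big)+(\chi'a-\chi'')\pa_tw .
\]
By \eqref{hautus}, Plancherel's theorem in $t$ and the energy identity, $\int\|\chi\pa_tw\|^2dt\le CE(w;0)$. Letting $n\to\infty$ and using density, we get \eqref{H} for small $b$.
\end{proof}

\section{A variant of maximum principle}\label{sec:max}

In this section $a$ is controlling, and $a_-$, $a_+$ denote its essential infimum and supremum.

\subsection{A representation of the time averages}

\begin{lemma}\label{lem:nu}
Let $0\le h\in L^2$. For each $\tau>0$ there is a positive measure $\nu_\tau$ on $[a_-\tau,a_+\tau]$ such that
\begin{equation}\label{nu}
\int e^{-\zeta s}\,d\nu_\tau(s)=(e^{-\tau(S+\zeta a)}g,h),\qquad \zeta\in\mathbb C.
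\end{equation}
It does not increase when $V$ is increased. The measure $d\nu=d\nu_\tau(s)\,d\tau$ has the $\tau$-marginal $(e^{-\tau S}g,h)\,d\tau$. If $h=a\varphi$ with $\varphi\in L^2_a$, its $s$-marginal is $(v(s),\varphi)_a\,ds$.
\end{lemma}

\begin{proof}
If $a$ takes finitely many values, then $((e^{-\tau S/n}e^{-\tau\zeta a/n})^ng,h)$ is a finite sum $\sum c_je^{-\zeta s_j}$. Here $s_j\in[a_-\tau,a_+\tau]$, $c_j\ge0$ and $\sum c_j=(e^{-\tau S}g,h)$, and each $c_j$ is nonincreasing in $V$. Trotter's formula and weak compactness give $\nu_\tau$. A general $a$ is handled by uniform approximation.

By \eqref{nu}, $\nu_\tau$ is weakly continuous in $\tau$, and $\zeta=0$ gives the $\tau$-marginal. For $\zeta>0$ and $h=a\varphi$ we get $\iint e^{-\zeta s}d\nu=((\zeta+L)^{-1}f,\varphi)_a$, which identifies the $s$-marginal.
\end{proof}

In terms of the Feynman--Kac formula, $\tau$ is the time of a Brownian path and $s$ is the integral of $a$ along it.

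\begin{proposition}\label{prop:rep}
For $\sigma>0$ and $t\in\R$ define $r(t)$ by
\begin{equation}\label{rep}
((G_\sigma*u)(t),h)=\iint_{\tau<\sigma}G_{\sigma-\tau}(t-s)\,d\nu+r(t).
\end{equation}
Then for every $\xi>0$,
\begin{equation}\label{rem}
|r(t)|\le\frac{e^{\xi t}}{2\xi}\,\|g\|\,\|e^{-\sigma(S+\xi a)}h\|.
\end{equation}
\end{proposition}

\begin{proof}
Since $G_{\sigma-\tau}\le(\sigma-\tau)^{-1/2}$ and $\|\pa_tu\|\le\|g\|$, the function $e^{-\xi t}r(t)$ is continuous and integrable. Let $\zeta=\xi+i\eta$, $\hat u(\zeta)=\int_0^\infty e^{-\zeta t}u\,dt$ and $B=S+\zeta a+\zeta^2$. Then $B\hat u=g$, so
\[
\hat u=\int_0^\sigma e^{-\tau B}g\,d\tau+e^{-\sigma B}\hat u .
\]
Multiply by $e^{\sigma\zeta^2}=\int_\R e^{-\zeta t}G_\sigma(t)\,dt$ and use \eqref{nu}. This gives
\[
\int_\R e^{-\zeta t}r(t)\,dt=(e^{-\sigma(S+\zeta a)}\hat u(\zeta),h).
\]
By Trotter's formula, $|e^{-\sigma(S+\zeta a)}\hat u|\le e^{-\sigma(S+\xi a)}|\hat u|$. So the right-hand side has modulus at most $\|\hat u(\zeta)\|\,\|e^{-\sigma(S+\xi a)}h\|$.

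Finally, $\zeta\hat u$ is the Laplace transform of $\pa_tu$. The Cauchy--Schwarz inequality and Plancherel's theorem yield $\int\|\hat u(\xi+i\eta)\|\,d\eta\le\pi\|g\|/\xi$. Fourier inversion proves \eqref{rem}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
By scaling we may take $a_0=1$. Then $\|e^{-\sigma(S+\xi a)}\|\le e^{-\sigma\xi}$. For $t\le\sigma$ we let $\xi\to\infty$ in \eqref{rem} and obtain $r(t)=0$. Positivity and monotonicity now follow from \eqref{rep} and Lemma \ref{lem:nu}.

Let $\sigma\ge\max\{4t,32\}$. If $\tau\le\sigma/2$, then $G_{\sigma-\tau}\le\sqrt2G_\sigma$. If $\tau>\sigma/2$, then $s-t\ge\sigma/4$ on the support of $\nu$, and we can use the elementary fact
\begin{equation}\label{Gmono}
G_{\sigma-\tau}(x)\le G_\sigma(x)\qquad(0\le\tau<\sigma\le x^2/2).
\end{equation}
Hence the right-hand side of \eqref{rep} is at most $\sqrt2\iint G_\sigma(t-s)\,d\nu=\sqrt2((G_\sigma*v)(t),h)$.
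\end{proof}

\subsection{Comparison of the kernels}

\begin{lemma}\label{lem:W}
In the normalized case let $8t\le\sigma\le t^{3/2}$, and put $\mathcal B=\{(s,\tau);\ s\le2t,\ \tau\ge3t\}$. There is a function $W(s,\tau)$ such that
\begin{gather}
\label{W1}
0\le W\le1+\frac{3t}\sigma,\qquad |W-1|\le\frac{3t}{\sigma}\Big(1+\frac{(t-s)^2}{\sigma}\Big),\\
\label{W2}
W\le\Big(1+\frac{3t}\sigma\Big)\exp\Big(-\frac{(t-s)^2\tau}{4\sigma^2}\Big)\qquad\text{if }s\le2t,\ \tau<3t,
\end{gather}
and such that, for $h=a\varphi$ with $\varphi\ge0$ and $\|\varphi\|_a\le1$,
\begin{equation}\label{W3}
\nu(\mathcal B)\le e^{-t},\qquad
\Big|((G_\sigma*u)(t),\varphi)_a-\iint W\,G_\sigma(t-s)\,d\nu\Big|\le3e^{-t}.
\end{equation}
\end{lemma}

\begin{proof}
Put $W=1$ on $\mathcal B$ and $W=1_{\{\tau<\sigma\}}G_{\sigma-\tau}(t-s)/G_\sigma(t-s)$ elsewhere. Note that $t\ge64$.

If $s>2t$, then $W\le1$ by \eqref{Gmono}, and $1\le t(t-s)^2/\sigma^2$. If $s\le2t$ and $\tau<3t$, then $\tau\le\sigma/2$ and
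\[
W=\Big(1-\frac\tau\sigma\Big)^{-1/2}\exp\Big(-\frac{(t-s)^2\tau}{4\sigma(\sigma-\tau)}\Big).
\]
These observations give \eqref{W1} and \eqref{W2}.

We have $\|(S+a)^{-1/2}h\|\le\|\varphi\|_a$ and $S+a\ge1$, so $\|e^{-\tau(S+a)}h\|\le e^{-\tau}$ for $\tau\ge1$. Thus \eqref{nu} with $\zeta=1$ gives $\nu_\tau([0,2t])\le e^{2t-\tau}$. It follows that $\nu(\mathcal B)\le e^{-t}$, and that $\mathcal B$ contributes at most
\[
\int_{3t}^\sigma e^{2t-\tau}(4\pi(\sigma-\tau))^{-1/2}d\tau\le e^{-t}
\]
to the integral in \eqref{rep}. Also $|r(t)|\le e^{t-\sigma}$ by \eqref{rem} with $\xi=1$. This proves \eqref{W3}.
\end{proof}

\section{Decay estimate for the parabolic problem}\label{sec:heat}

We first relate $v$ to the Schr\"odinger semigroup. Put $k_1(\tau)=(e^{-\tau S}g,g)=\|e^{-\tau S/2}g\|^2$.

\begin{lemma}\label{lem:change}
In the normalized case, for $t\ge64$,
\[
k(2t)\le3k_1(t/a_+)+e^{-t},\qquad k_1(4t)\le4a_+k(2t)+e^{-t}.
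\]
In particular, $\Lambda(t)=o(\sqrt t)$ if and only if $\log\|e^{-tS}g\|=o(\sqrt t)$. The same holds with $o(t)$ in place of $o(\sqrt t)$.
\end{lemma}

\begin{proof}
Take $h=g$. On the support of $\nu$ and outside $\mathcal B$, the condition $t\le s\le2t$ implies $t/a_+\le\tau\le3t$, and $3t\le\tau\le4t$ implies $2t\le s\le4a_+t$. The marginal densities $k$ and $k_1$ are nonincreasing, and $\nu(\mathcal B)\le e^{-t}$. Both inequalities follow.
\end{proof}

In the setting \eqref{D}, $L$ denotes the operator in $L^2_a$ associated with the form $\int(|\nabla w|^2+Vw^2)\,dx$. We still write this form as $\|S^{1/2}w\|^2$, and we define $\Lambda$ with $I=\|f\|_a$. For $a\equiv1$ the exponent in the next lemma is known; see Chen--Wang \cite{CW} and the references there.

\begin{lemma}\label{lem:rate}
Assume \eqref{D}. Let $\alpha<\beta<2$ and $\gamma=\gamma(\beta)$.
\begin{itemize}
\item[\bf (i)] If $V\ge c|x|^{-\beta}$ for large $|x|$, then $\liminf t^{-\gamma}\Lambda(t)>0$.
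\item[\bf (ii)] If $\ep>0$ and $V\le\ep|x|^{-\beta}$ for large $|x|$, then $\limsup t^{-\gamma}\Lambda(t)\le C(\ep+\sqrt\ep)$, with $C$ independent of $\ep$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $q=1-\beta/2$, and choose $R$ so that $R^q=tR^{\alpha-\beta}=t^\gamma$.

{\bf (i)} Poincar\'e's inequality on a ball gives $S\ge c\lr{x}^{-\beta}$. For small $\delta>0$ and $\phi=\min\{\delta\lr{x}^q,n\}$, we therefore have
\[
\frac d{ds}\|e^\phi v\|_a^2=-2\|S^{1/2}(e^\phi v)\|^2+2\big\||\nabla\phi|e^\phi v\big\|^2\le0 .
\]
So $\|e^{\delta\lr{x}^q}v(s)\|_a$ is bounded. Consequently
\[
\frac d{ds}\|v\|_a^2\le-c\int\lr{x}^{-\beta}v^2dx\le-c'R^{\alpha-\beta}\big(\|v\|_a^2-Ce^{-2\delta R^q}\big).
\]
Integration over $[0,t]$ proves {\bf (i)}.

{\bf (ii)} Let $w=(R^{-2}+L)^{-1}f$. For $R\ge1$ we have $w\ge(1+L)^{-1}f$, and the latter function has a positive lower bound on each ball by the weak Harnack inequality.

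Put $z(x)=e^{-d|x|^q}$ with $d=2\sqrt\ep/q$. There is $R_0$, independent of $R$, such that
\[
\Delta z\ge2\ep|x|^{-\beta}z\ge(V+R^{-2}a)z\qquad(R_0\le|x|\le3R).
\]
The elliptic maximum principle gives $w\ge c(z-e^{-d(3R)^q})$ on this annulus, with $c>0$ independent of $R$. Fix a nonzero smooth $\chi$ with $0\le\chi\le1$, supported in $\{1<|x|<2\}$, and put $\chi_R=\chi(\cdot/R)$. For large $R$ we get $w\ge ce^{-2dR^q}\chi_R$.

The Rayleigh quotient of $\chi_R$ for $L$ is at most $CR^\alpha(R^{-2}+\ep R^{-\beta})$, and $\|\chi_R\|_a\ge c$. Positivity of $e^{-tL}$ and Jensen's inequality yield
\[
R^2\|v(t)\|_a\ge\|e^{-tL}w\|_a\ge c\exp\big(-2dR^q-CtR^\alpha(R^{-2}+\ep R^{-\beta})\big).
\]
This proves {\bf (ii)}.
\end{proof}

\section{Optimal decay estimate for the target problem}\label{sec:target}

For controlling $a$, the proofs in this section are written in the normalized case.

\subsection{Upper and lower bounds}

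Put $m(s)=\|u(s/2)\|_a^2$ and $\kappa(s)=(u(s),g)$. By Lemma \ref{lem:energy}, $\kappa(s)=m(s)+2\frac d{ds}\|u(s/2)\|^2$. Since $u(0)=0$, integration by parts gives
\begin{equation}\label{kappa}
(G_\sigma*\kappa)(r)=\int_0^\infty G_\sigma(r-s)\Big(m(s)+\frac{s-r}{\sigma}\|u(s/2)\|^2\Big)ds,\qquad r\in\R .
\end{equation}
This identity converts the linear estimates of Section \ref{sec:max} into estimates for norms.

\begin{lemma}\label{lem:m}
Let $K\ge32$, $\lambda\le K^{-2}$ and $\sigma=KT$. Put $J=\iint W\,G_\sigma(T-s)\,d\nu$, where $h=g$ and $W$ is given by Lemma \ref{lem:W} at time $T$. Then, with an absolute constant $C$,
\begin{align}
\label{m1}
M(t)&\le C(G_\sigma*m)(T)+Ce^{-T/8K}k(T),\\
\label{m2}
(1-16/K)(G_\sigma*m)(T)&\le J+Ce^{-T/8K}k(T).
\end{align}
\end{lemma}

\begin{proof}
By \eqref{conc}, $T\ge K^2$. Thus Lemma \ref{lem:W} applies, and $\int_0^TG_\sigma\ge1/3$. Also $G_\sigma(T)+e^{-T}\le2e^{-T/8K}k(T)$.

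The function $\widetilde M(s)=M(s/2)$ is nonincreasing and satisfies $2\widetilde M'+\frac14\widetilde M\le m$. Multiply this inequality by $G_\sigma(T-s)$ and integrate by parts on $[0,T]$. Since $T/\sigma\le1/8$, we obtain
\[
\int_0^TG_\sigma(T-s)\widetilde M(s)\,ds\le8(G_\sigma*m)(T)+CG_\sigma(T).
\]
This gives \eqref{m1}. By \eqref{kappa} and $\|u\|^2\le2M$, the difference $(G_\sigma*m)(T)-(G_\sigma*\kappa)(T)$ is at most $2/K$ times the integral on the left. Now \eqref{W3} with $\varphi=f$ gives \eqref{m2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} {\bf (i)}]
Let $\lambda$ be small and $\sigma=32T$. Put $y=\lambda\sqrt\sigma=8\rho(t)^{1/2}$. By \eqref{W1} and \eqref{conc}, $J\le2(G_\sigma*k)(T)\le4e^{y^2}k(T)$. Lemma \ref{lem:m} then gives
\begin{equation}\label{upper}
M(t)+(G_\sigma*m)(T)\le Ce^{y^2}k(T).
\end{equation}
Since $k(T)=\|v(t)\|_a^2$, this is the upper bound.

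For the lower bound let $0\le d\le T$, and use Lemma \ref{lem:W} at time $T+d$. There $W\ge1/4$ when $|T+d-s|\le\sqrt\sigma$. Hence, by \eqref{conc},
\[
(G_\sigma*\kappa)(T+d)\ge c\,k(T+d)-3e^{-T}\ge c'e^{-\lambda d}k(T).
\]
We now estimate the same quantity from above by \eqref{kappa}. The range $s\ge T$ contributes at most $CM(t)$. For $s\le T$ we have $G_\sigma(T+d-s)\le e^{-d^2/4\sigma}G_\sigma(T-s)$, and the second term in the bracket is nonpositive. With \eqref{upper} we get
\[
c'e^{-\lambda d}k(T)\le Ce^{y^2-d^2/4\sigma}k(T)+CM(t).
\]
Choose $d=K_1(1+y)\sqrt\sigma$. Then $d^2/4\sigma=K_1^2(1+y)^2/4$ and $\lambda d\le K_1(1+y)^2$. For a large absolute constant $K_1$, the first term on the right can be absorbed. The requirement $d\le T$ holds if $\lambda$ is small enough. Therefore $M(t)\ge ce^{-K_1(1+y)^2}k(T)$.
\end{proof}

\subsection{The diffusion phenomenon}

\begin{proof}[Proof of Theorem \ref{main2} {\bf (ii)}]
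Write $\rho=\rho(t)$. We first claim that
\[
M(s)\le Ce^{4\lambda(t-s)}\|v(t)\|_a^2\qquad(0\le s\le t).
\]
For $s\ge t/2$ this follows from {\bf (i)} and \eqref{conc}, because $\rho(s)\le2\rho$. For $s\le t/2$ it follows from $M(s)\le7\le7e^{2\lambda t}\|v(t)\|_a^2$.

Since $M'\le-2E$ and $E$ is nonincreasing, we deduce
\begin{equation}\label{Esmall}
E(u;s)\le\lambda M\big(s-\tfrac1{2\lambda}\big)\le C\lambda e^{4\lambda(t-s)}\|v(t)\|_a^2\qquad(t/2\le s\le t).
\end{equation}
As $\lambda\le\rho$, this contains the asserted bound for the energy.

The energy identity gives $\|u(s)-u(t)\|_a^2\le|s-t|\,E(u;\min\{s,t\})$ for $s\ge0$. We use this with \eqref{Esmall} when $s\ge t/2$. When $s<t/2$ we have $\lambda|t-s|\ge1/2$, and we use the bound for $M$. In both cases
\[
\|u(s)-u(t)\|_a\le C(\lambda|s-t|)^{1/2}e^{2\lambda|s-t|}\|v(t)\|_a\qquad(s\in\R).
\]
The same estimate holds for $v$. Indeed, $\frac d{ds}\|S^{1/2}v\|^2=-2\|\pa_sv\|_a^2$, and $\|S^{1/2}v(s)\|^2\le2\lambda\|v(s)\|_a^2$ for $s\ge t/2$.

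Take $\sigma=t\rho^{-1/5}$. Since $1/t\le\rho\le c$, we have $8t\le\sigma\le t^{3/2}$ and $\lambda\sqrt\sigma=\rho^{2/5}\le1$. Integrating the last estimate against $G_\sigma(t-s)$, we find
\[
\|u(t)-(G_\sigma*u)(t)\|_a+\|v(t)-(G_\sigma*v)(t)\|_a\le C\rho^{1/5}\|v(t)\|_a .
\]
On the other hand, \eqref{W1}, \eqref{W3} and Lemma \ref{lem:nu} give
\begin{align*}
\|(G_\sigma*(u-v))(t)\|_a
&\le\frac{Ct}\sigma\int_0^\infty\Big(1+\frac{(t-s)^2}\sigma\Big)G_\sigma(t-s)\|v(s)\|_a\,ds+Ce^{-t}\\
&\le C\rho^{1/5}\|v(t)\|_a .
\end{align*}
Adding the two estimates finishes the proof.
\end{proof}

\subsection{Failure of the diffusion phenomenon}

The exponential factor in \eqref{W2} forces the wave to fall below the parabolic solution once $t\Lambda'(t)^2$ is no longer small.

\begin{proposition}\label{prop:fail}
For each $\delta\in(0,1)$ there is $\eta>0$, depending only on $\delta$, with the following property. Let $a$ be controlling with constant $b$, and suppose that at some time $t$
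\[
\lambda\le\eta b,\qquad t\Lambda'(t)^2\ge\delta b,\qquad S+\delta^{-1}b\lambda\ge4\lambda a.
\]
Then $\|u(s)\|_a^2\le(1-\eta)\|v(s)\|_a^2$ for some $s\in[t/2,2t]$.
\end{proposition}

\begin{proof}
We use the notation of Lemma \ref{lem:m}, with $K=K(\delta)$ to be chosen. The symbol $o(1)$ denotes quantities which tend to zero as $\eta\to0$, uniformly for fixed $K$ and $\delta$. Note that $t\ge1/\eta$. Put
\[
\mu=\Lambda'(t)=-k'(T)/k(T),\qquad Z=(G_\sigma*k)(T),
\]
and consider the probability measure $d\mathbb P=Z^{-1}G_\sigma(T-s)\,d\nu$.

Since $k$ is nonincreasing, $Z\,\mathbb P(s\le T)\ge k(T)/3$ and $Z\,\mathbb P(s>T)\le k(T)/2$. Hence $\mathbb P(s\le T)\ge2/5$ and $Z\ge e^{-\lambda T}/3$.

For small $\eta$ we have $2\sigma\mu\le T$. For $0\le x\le\sigma\mu$,
\[
k(T-x-\sigma\mu)\ge e^{\sigma\mu^2}k(T-x),\qquad G_\sigma(x+\sigma\mu)\ge e^{-3\sigma\mu^2/4}G_\sigma(x),
\]
the first inequality by the convexity of $\log k$. So the range $\sigma\mu\le T-s\le2\sigma\mu$ has at least as much mass as $0\le T-s\le\sigma\mu$. It follows that
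\[
\mathbb P(T-s\ge\sigma\mu)\ge1/5.
\]

Next we discard three events of probability $o(1)$. With $\mathcal B$ taken at time $T$,
\[
\mathbb P(|s-T|\ge T/2)\le3e^{\lambda T-T/16K},\qquad \mathbb P(\mathcal B)\le3e^{\lambda T-T}.
\]
The third hypothesis and \eqref{nu} give $\int e^{4\lambda s}d\nu_\tau\le e^{\lambda\tau/\delta}$. Therefore
\[
\mathbb P(s\ge t,\ \tau\le\delta t)\le3e^{\lambda T}\cdot\delta t\,e^{-3\lambda t}=3\delta t\,e^{-\Lambda(t)}=o(1),
\]
because $\Lambda(t)\ge t\mu\ge\sqrt{\delta t}$.

Thus, for small $\eta$, the event $\{T-s\ge\sigma\mu,\ \delta t<\tau<3T\}$ has probability at least $1/6$. On this event \eqref{W2} gives $W\le(1+3/K)e^{-\delta^2/4}$. Consequently
\[
J\le(1+3/K)(1-\theta)Z,\qquad \theta=(1-e^{-\delta^2/4})/6 .
\]
If the conclusion were false, then $m\ge(1-\eta)k$ on $[T/2,2T]$, and so $(G_\sigma*m)(T)\ge(1-o(1))Z$. Then \eqref{m2} would give
\[
1-16/K\le(1+3/K)(1-\theta)+o(1).
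\]
This is impossible if we first take $K$ large and then $\eta$ small.
\end{proof}

For very fast decay we need a second argument. It applies both to controlling $a$ and to the setting \eqref{D}. Fix a nonzero $\phi\ge0$ in $C_0^\infty((0,1))$. With $\mu=\Lambda'(t)$, write
\[
w^{[j]}=\frac1{\|v(t)\|_a}\int_0^1\phi^{(j)}(s)\,w(t+s/\mu)\,ds,\qquad z=v^{[2]}.
\]

\begin{lemma}\label{lem:fast}
Suppose that $\|u-v\|_a=o(\|v\|_a)$ and $\Lambda(t)/\log t\to\infty$. Then there is a sequence of times $t\to\infty$ along which $\|z\|_a\asymp1$ and $\|Lz\|_a\le C\mu$. Along this sequence $\mu(u^{[2]},y)\to0$ for any $y=y(t)\in D(L)$ such that $\|y\|_a+\mu^{-1}\|Ly\|_a$ is bounded.
\end{lemma}

\begin{proof}
Let $w=v(t)/\|v(t)\|_a$. Then $\mu=(Lw,w)_a$ and $\mu'=-2(\|Lw\|_a^2-\mu^2)$. If $\|Lw\|_a^2>2\mu^2$ for all large $t$, then $(1/\mu)'>2$ and $\Lambda=O(\log t)$. Hence $\|Lw\|_a^2\le2\mu^2$ along a sequence.

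At these times the spectral measure of $L/\mu$ at $w$ has mean $1$ and second moment at most $2$. By the Paley--Zygmund and Chebyshev inequalities, it gives mass at least $\frac18-\frac1{32}$ to $[1/2,8]$. We have $z=F(L/\mu)w$ with $F(x)=x^2\int\phi(s)e^{-sx}ds$. This function is positive for $x>0$, and $(1+x)F(x)$ is bounded. The bounds for $z$ follow.

Testing both equations with $\phi(\mu(\cdot-t))y$ gives
\[
\mu(u^{[2]},y)=((u-v)^{[1]},y)_a-\mu^{-1}((u-v)^{[0]},Ly)_a\to0 .
\]
In the setting \eqref{D} this is legitimate because $u$ has compact support in $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Since $S+a\ge1$ and $\Lambda'$ is nonincreasing, $\|v(t)\|\asymp\|v(t)\|_a$ for $t\ge1$.

Assume {\bf (b)}. Then $\rho(t)\to0$ by Lemma \ref{lem:change}, and Theorem \ref{main2} {\bf (ii)} gives
\[
\|u-v\|^2\le\|u-v\|_a^2+2E+2\lambda\|v\|_a^2=o(\|v\|_a^2).
\]
This is {\bf (a)}. It also gives $Q(t)\sim\|v(t)\|_a^2$. If $\|v(t)\|_a\to0$, then Lemma \ref{lem:energy} and \eqref{H} yield
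\[
2\int_t^\infty E(u;s)\,ds=Q(t)+O(E(u;t))\sim\|v(t)\|_a^2 .
\]

Now assume that {\bf (b)} fails. By Lemma \ref{lem:change}, $\limsup t\Lambda'(t)^2>0$. If $\Lambda(t)=o(t)$, then Proposition \ref{prop:fail} applies along a sequence of times, with a fixed $\delta\le1/(4a_+)$. Hence $\liminf\|u\|_a/\|v\|_a<1$, and {\bf (a)} fails.

Otherwise $\Lambda'$ has a positive limit. If {\bf (a)} held, then $\|u^{[2]}-z\|\to0$. Along the sequence of Lemma \ref{lem:fast}, $\|z\|^2\le\|z\|_a^2+(Lz,z)_a$ is bounded, so the choice $y=z$ would give $\|z\|\to0$. This contradicts $\|z\|_a\asymp1$.
\end{proof}

\subsection{The local energy}

Let $B_R=\{|x|<R\}$ and $E_R(u;t)=\int_{B_R}\big((\pa_tu)^2+|\nabla u|^2+Vu^2\big)dx$.

\begin{proposition}\label{prop:local}
Assume \eqref{D} with $\alpha=0$ and $V\ne0$, and assume {\bf (b)}. Then for every sufficiently large $R$, $E_R(u;t)\asymp\|v(t/2)\|_a^4$ as $t\to\infty$.
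\end{proposition}

\begin{proof}
Let $u_h$, $v_h$ be the solutions with $g$ replaced by $h$, and let $\operatorname{supp}g\subset B_R$. The parabolic Harnack inequality \cite{Sa} gives
\[
\sup_{B_R}v_{h}(t)\le C_R\inf_{B_R}v_{h}(t+1)\qquad(h\ge0,\ t\ge1).
\]
In particular $v(t)\asymp k(t)$ on $B_R$ for $t\ge2$. By the symmetry $(v_h(t),h')=(h,v_{h'}(t))$, it also gives $v_h(t)\le Cv(t+1)$ for all $h\ge0$ supported in $B_R$ with $\|h\|\le1$.

For such $h$ we therefore have $\|v_{g+h}\|_a\asymp\|v\|_a$. Applying Theorem \ref{main2} {\bf (ii)} to $g+h$ and to $g$, we get
\begin{equation}\label{uh}
\|u_h(t)-v_h(t)\|+E(u_h;t)^{1/2}=o(\|v(t)\|_a),
\end{equation}
uniformly in $h$. By linearity the sign condition on $h$ can be dropped. Now \eqref{sym1}, \eqref{sym2} and $(v(t),h)=(v(t/2),v_h(t/2))_a$ imply
\[
\|u(t)-v(t)\|_{L^2(B_R)}+\|\pa_tu(t)\|_{L^2(B_R)}=o(k(t))
\]
for every large $R$. Hence $E_R(u;t)\ge\int_{B_R}Vu^2dx\ge ck(t)^2$.

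For the upper bound, multiply the equation by $\chi^2u$ with a spatial cutoff $\chi$, and integrate over $[t-1,t]$. This gives $\int_{t-1}^tE_{R+1}(u;s)\,ds\le Ck(t-1)^2\le C'k(t)^2$. The energy inequality in a backward cone bounds $E_R(u;t)$ by this integral.
\end{proof}

\begin{remark}\label{rem:data}
In this setting the Harnack inequality also shows that {\bf (b)} is independent of $g$. The solution with arbitrary compactly supported data $(u_0,u_1)\in H^1\times L^2$ is $u_h+\pa_tu_{u_0}$, where $h=au_0+u_1$. Under {\bf (b)}, \eqref{uh} shows that it equals $v_h(t)+o(\|v(t)\|)$ in $L^2$.
\end{remark}

\section{The case of damping decaying at infinity}\label{sec:decaying}

Assume \eqref{D}, with $a\ge c_0\lr{x}^{-\alpha}$. For large $R$ put
\[
b=c_0R^{-\alpha},\qquad a_R=\max\{a,b\}.
\]
Then $a_R$ is controlling with constant $b$, and $a_R=a$ where $\lr{x}\le R$. Let $u_R$, $v_R$, $L_R$, $\Lambda_R$, $\rho_R$ correspond to $a_R$ and the same $g$. The next lemma uses exponential weights in the manner of Davies \cite{Da} and Todorova--Yordanov \cite{TY}.

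\begin{lemma}\label{lem:trunc}
There are constants $c,C,R_0>0$ such that, for $R_0\le R\le t$ and at all times $s\in[0,t]$,
\[
\|u-u_R\|+E(u-u_R;s)^{1/2}+\|v-v_R\|_a+\big\|1_{\{\lr{x}\ge R\}}(|u_R|+|v_R|)\big\|\le Ct^Ce^{-cR^{2-\alpha}/t}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the energy density of $u_R$, and let $\theta=bR/(12t)\le b/4$. Put
\[
Y=\int e^{2\theta\lr{x}}\Big(a_Ru_R^2+2u_R\pa_su_R+\frac2b\mathcal E\Big)dx\ge\int e^{2\theta\lr{x}}\Big(\frac b3u_R^2+\frac1{2b}\mathcal E\Big)dx .
\]
Differentiation gives
\begin{align*}
Y'&\le\int e^{2\theta\lr{x}}\Big(-2|\pa_su_R|^2-2|\nabla u_R|^2+\frac{8\theta}b|\pa_su_R||\nabla u_R|+4\theta|u_R||\nabla u_R|\Big)dx\\
&\le4\theta^2\int e^{2\theta\lr{x}}u_R^2\,dx\le\frac{12\theta^2}bY .
\end{align*}
Hence $\int_{\lr{x}\ge R}(u_R^2+\mathcal E)\,dx\le Cb^{-2}e^{-bR^2/12t}$. The difference $u-u_R$ solves the original equation with zero data and source $(a_R-a)\pa_su_R$, which is supported in $\{\lr{x}\ge R\}$. The energy inequality now gives the bounds for $u-u_R$.

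For the parabolic part, let $\psi$ be bounded with $|\nabla\psi|\le\theta$, where $\theta>0$ is now arbitrary. Differentiating $\|e^\psi e^{-\zeta L_R}f\|_{a_R}^2$ along rays gives
\[
\|e^\psi e^{-\zeta L_R}f\|_{a_R}\le e^{C\theta^2|\zeta|/b}\|e^\psi f\|_{a_R}\qquad(|\arg\zeta|\le\pi/4).
\]
For $r\ge R$ take $\psi=\theta\min\{\lr{x},r\}$, with $\theta$ a small multiple of $br/s$. Cauchy's formula yields
\[
\|1_{\{\lr{x}\ge r\}}\pa_s^jv_R(s)\|_{a_R}\le Cs^{-j}e^{-cbr^2/s}\qquad(j=0,1).
\]
The case $j=0$, $r=R$ bounds the tail of $v_R$. By Duhamel's formula,
\[
\|v-v_R\|_a\le\int_0^t\|a^{-1/2}(a_R-a)\pa_sv_R\|\,ds.
\]
We use the case $j=1$ on the annuli $r\le\lr{x}<2r$, $r=2^nR$, where $a^{-1/2}\le Cr$. Summing over $n\ge0$ gives the remaining bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Note that $2\alpha<\beta_*<2$ and $\gamma(\beta_*)=(2-2\alpha)/(4-\alpha)$. The function $\gamma(\beta)$ is decreasing, and $\gamma(2\alpha)=1-\alpha$.

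Suppose first that $V$ is as in {\bf (i)} or {\bf (iii)}. By Lemma \ref{lem:rate}, $\ell=\Lambda(t)+\log t$ is $o(t^{1-\alpha})$. Fix $A\ge2$ and put $R=(Kt\ell)^{1/(2-\alpha)}=o(t)$. If $K$ is large, the errors in Lemma \ref{lem:trunc} on $[0,At]$ are at most $e^{-2A\ell}$ for large $t$. On the same interval $\|v(s)\|_a\ge ce^{-A\ell}$ by concavity. Hence
\[
\Lambda_R(s)=\Lambda(s)+d_R+o(1)\qquad(0\le s\le At),
\]
where $0\le d_R\le C\log t$ does not depend on $s$. It follows that
\begin{equation}\label{rhoR}
\frac{\Lambda_R(t)}{bt}\le C\Big(\frac{\ell}{t^{1-\alpha}}\Big)^{\frac2{2-\alpha}}\to0,\qquad
\rho_R(t)\le C\frac{\ell^2}{bt}\asymp\Big(\frac{\ell}{t^{\gamma(\beta_*)}}\Big)^{\frac{4-\alpha}{2-\alpha}}.
\end{equation}

{\bf (i)} Lemma \ref{lem:rate} {\bf (ii)} gives $\ell=o(t^{\gamma(\beta_*)})$, so $\rho_R(t)\to0$. Apply Theorem \ref{main2} {\bf (ii)} to $u_R$, and return to $u$ by Lemma \ref{lem:trunc}.

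{\bf (iii)} Here $\ell\sim\Lambda(t)\asymp t^\gamma$ by Lemma \ref{lem:rate}, and $\rho_R(t)=o(\ell)$ by \eqref{rhoR}. Theorem \ref{main2} {\bf (i)} and Lemma \ref{lem:trunc} give $\log(\|u(t)\|_a^2+E(u;t))\sim-2\Lambda(t)$. By finite propagation speed, $\|u(t)\|_a^2\le Ct^2\int Vu^2dx\le Ct^2E(u;t)$. This proves {\bf (iii)}.

{\bf (ii)} \emph{The case $2\alpha<\beta\le\beta_*$.} Since $\Lambda(t)\asymp t^\gamma$, we can choose $A$ so that $\Lambda(At)\ge2\Lambda(t)$ for large $t$. The concavity of $\Lambda_R$ then gives $\Lambda_R'(t)\ge c\ell/t$. As $\gamma\ge\gamma(\beta_*)$, \eqref{rhoR} shows that $t\Lambda_R'(t)^2\ge cb$.

Put $\lambda_R=\Lambda_R(t)/t$. Then $\lambda_R\asymp R^{\alpha-\beta}$ and $b\lambda_R\asymp R^{-\beta}$. Since $\alpha<\beta$, Young's inequality gives
\[
4\lambda_Ra_R\le CR^{-\beta}\big(1+(R/\lr{x})^\alpha\big)\le V+C'b\lambda_R .
\]
So Proposition \ref{prop:fail} applies to $u_R$ for all large $t$, with a fixed $\delta$. By Lemma \ref{lem:trunc}, $\liminf\|u\|_a/\|v\|_a<1$.

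\emph{The case $\beta\le2\alpha$.} Now $a^2\le CV$. Lemma \ref{lem:rate} {\bf (i)}, used with the exponent $\beta_*$, gives $\Lambda(t)/\log t\to\infty$. Suppose that $\|u-v\|_a=o(\|v\|_a)$, and take the sequence from Lemma \ref{lem:fast}. Along it $\|S^{1/2}z\|^2=(Lz,z)_a\le C\mu$. The weight $\omega=(1+\mu\lr{x}^\alpha)^{-1}$ satisfies
\[
\mu\omega\le Ca,\qquad |\nabla\omega|^2+|\Delta\omega|\le C\mu\lr{x}^{\alpha-2}\le C'\mu a .
\]
Since $L(\omega z)=\omega Lz-a^{-1}(2\nabla\omega\cdot\nabla z+z\Delta\omega)$, we get $\|L(\omega z)\|_a\le C\mu$. Lemma \ref{lem:fast} with $y=\omega z$, together with $\|u^{[2]}-z\|_a\to0$, yields $\int\mu\omega z^2dx\to0$.

However, $a^2/(\mu\omega)\le C(\mu^{-1}V+a)$. The Cauchy--Schwarz inequality therefore gives
\[
\|z\|_a^4\le\int\mu\omega z^2dx\int\frac{a^2z^2}{\mu\omega}\,dx\le C\int\mu\omega z^2dx .
\]
This contradicts $\|z\|_a\asymp1$.
\end{proof}

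\begin{thebibliography}{99}
\small
\bibitem{BJ} N. Burq, R. Joly, Exponential decay for the damped wave equation in unbounded domains, Commun. Contemp. Math. 18 (2016), 1650012.
\bibitem{Cha} S. Chatterjee, Stochastic solutions of the wave equation, arXiv:1306.2382.
\bibitem{CW} X. Chen, J. Wang, Sharp two-sided heat kernel estimates for Schr\"odinger operators with decaying potentials, arXiv:2401.09005.
\bibitem{CH} R. Chill, A. Haraux, An optimal estimate for the difference of solutions of two abstract evolution equations, J. Differential Equations 193 (2003), 385--395.
\bibitem{Da} E. B. Davies, Heat kernel bounds, conservation of probability and the Feller property, J. Anal. Math. 58 (1992), 99--119.
\bibitem{FGGR} G. Fragnelli, G. R. Goldstein, J. A. Goldstein, S. Romanelli, Asymptotic parabolicity for strongly damped wave equations, arXiv:1301.4979.
\bibitem{ISTW} M. Ikeda, M. Sobajima, K. Taniguchi, Y. Wakasugi, Lifespan estimates for semilinear damped wave equation in a two-dimensional exterior domain, arXiv:2305.05124.
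\bibitem{IL} R. Ikehata, X. Li, Energy decay for wave equations with a potential and a localized damping, arXiv:2302.08114.
\bibitem{JR} R. Joly, J. Royer, Energy decay and diffusion phenomenon for the asymptotically periodic damped wave equation, J. Math. Soc. Japan 70 (2018), 1375--1418.
\bibitem{Ka} Y. Kannai, Off diagonal short time asymptotics for fundamental solutions of diffusion equations, Comm. Partial Differential Equations 2 (1977), 781--830.
\bibitem{KLT} S. Kr\'ol, Y. Latushkin, Y. Tomilov, Diffusion phenomena for evolution equations, arXiv:2611.14951.
\bibitem{LI} X. Li, R. Ikehata, Fast energy decay for wave equation with a monotone potential and an effective damping, arXiv:2305.12666.
\bibitem{Ma} A. Matsumura, On the asymptotic behavior of solutions of semi-linear wave equations, Publ. Res. Inst. Math. Sci. 12 (1976), 169--189.
\bibitem{MOR} J. Mawhin, R. Ortega, A. M. Robles-P\'erez, Maximum principles for bounded solutions of the telegraph equation in space dimensions two and three and applications, J. Differential Equations 208 (2005), 42--63.
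\bibitem{Mu} M. Murata, Positive solutions and large time behaviors of Schr\"odinger semigroups, Simon's problem, J. Funct. Anal. 56 (1984), 300--310.
\bibitem{NTTV} I. Naki\'c, M. T\"aufer, M. Tautenhahn, I. Veseli\'c, Unique continuation and lifting of spectral band edges of Schr\"odinger operators on unbounded domains, J. Spectr. Theory 10 (2020), 843--885.
\bibitem{Ni} H. Nishiyama, Remarks on the asymptotic behavior of the solution to damped wave equations, J. Differential Equations 261 (2016), 3893--3940.
\bibitem{RTY1} P. Radu, G. Todorova, B. Yordanov, Diffusion phenomenon in Hilbert spaces and applications, J. Differential Equations 250 (2011), 4200--4218.
\bibitem{RTY2} P. Radu, G. Todorova, B. Yordanov, The generalized diffusion phenomenon and applications, SIAM J. Math. Anal. 48 (2016), 174--203.
\bibitem{Sa} L. Saloff-Coste, Uniformly elliptic operators on Riemannian manifolds, J. Differential Geom. 36 (1992), 417--450.
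\bibitem{So} M. Sobajima, Optimal decay for one-dimensional damped wave equations with potentials via a variant of Nash inequality, arXiv:2308.15680.
\bibitem{SW} M. Sobajima, Y. Wakasugi, Diffusion phenomena for the wave equation with space-dependent damping in an exterior domain, J. Differential Equations 261 (2016), 5690--5718.
\bibitem{TY} G. Todorova, B. Yordanov, Weighted $L^2$-estimates for dissipative wave equations with variable coefficients, J. Differential Equations 246 (2009), 4497--4518.
\end{thebibliography}
\end{document}
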